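# Sharp first-order Feynman–Kac estimates without a pole, for the optimal class of potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Thompson obtained a derivative formula and a logarithmic gradient estimate for Feynman–Kac kernels on manifolds with a pole. We remove the pole and all hypotheses on the exponential map, and we allow distributional potentials. Under a curvature-dimension bound we prove
$$|\nabla\log p_t^V|\le d/t+C(t^{-1/2}+\kappa)$$
for all times, with the Euclidean leading constant. We characterise the potentials for which such an estimate holds. For the same class we prove a Li–Yau inequality with sharp leading constants and a first-order formula in terms of an explicit bridge.

## 1. Setting and results

Let $M$ be a complete connected Riemannian $n$-manifold and let $h\in C^\infty(M)$. Put $L=\frac12\Delta+\nabla h\cdot\nabla$ and $\mu=e^{2h}\mathrm{vol}$. Kernels and integrals over $M$ refer to $\mu$, and $*$ denotes composition of kernels. The semigroups $P_t=e^{tL}$ and $P_t^V=e^{t(L-V)}$ have kernels $p_t$ and $p_t^V$. Gradients of kernels act on the first variable.

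Fix $\kappa>0$, write $d=d(x,y)$, and set
$$\Lambda=\Lambda_t(x,y)=\frac dt+\frac1{\sqrt t}+\kappa .$$
We use two curvature conditions:
$$\mathrm{Ric}-2\,\mathrm{Hess}\,h\ge-\kappa^2,\tag{CD$_\infty$}$$
$$\mathrm{Ric}-2\,\mathrm{Hess}\,h-\tfrac4{N-n}\,dh\otimes dh\ge-\kappa^2.\tag{CD$_N$}$$
Here $n\le N<\infty$, and $h$ is constant if $N=n$. If $\nabla h$ is bounded, (CD$_\infty$) implies (CD$_{n+1}$) with a larger $\kappa$.

### 1.1 Previous results

Li and Thompson [LT, Theorem 3.4] represent $\nabla p_T^V(\cdot,y)$ through the semi-classical bridge of Elworthy and Truman [ET]. They assume (CD$_\infty$), that $V$ is bounded and Hölder, that $y$ is a pole, and that
$$\Phi^h=\tfrac12J^{1/2}\Delta J^{-1/2}-\tfrac12\Delta h-\tfrac12|\nabla h|^2$$
is bounded above. Here $J$ is the Jacobian of $\exp_y$. If also $V\in BC^1$ and $\nabla h$, $\nabla\log J$ are bounded, they deduce [LT, Corollary 3.7]
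$$|\nabla\log p_T^V|\le C_T\|Z_T^h\|_\infty\big(d/T+T^{-1/2}+1+\|\nabla h\|_\infty+T\|\nabla V\|_\infty\big),$$
where $Z^h_T$ is a normalised exponential path weight.

The other relevant results known to me are the following.

* **Formulas.** Thompson removed the pole from the zeroth-order formula, which then involves a limit and a local time [T1]. He also treated smooth unbounded potentials at the semigroup level [T2]. Güneysu and von Renesse gave a Bismut formula for molecular Coulomb potentials [GR].
* **Estimates for $V=0$.** Bounds with a non-sharp multiple of $d/t$ are in [En, K], and locally in [CLW]. For $h=0$ and $\mathrm{Ric}\ge0$, Xu [X] proved $|\nabla\log p_t|^2\le d^2/t^2+Ct^{-1}\log(2+d^2/t)$. Chabi and Souplet [CS] refined the range $d\ll\sqrt t$.
* **Li–Yau inequalities.** With a potential, the inequality of [LY] needs bounds on derivatives of $V$. Baudoin and Yang [BY] characterise the Dirichlet spaces that satisfy a Li–Yau inequality with *some* multiplier on the time derivative. They deduce $|\nabla\log p_t|\le C\Lambda$ and two-sided bounds of order $d^2/t^2$ for $\partial_t\log p_t$ away from the diagonal. Their theory can reach rough potentials through a ground-state transform, but it does not give sharp leading constants. In their generality the Euclidean Li–Yau multiplier can fail.

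### 1.2 New results

**Definition.** A distribution $V$ is *$\kappa$-admissible* if $V=LF+W$, where $F$ is bounded and $\kappa$-Lipschitz, and $W$ is Borel with $|W|\le\kappa^2$. That is,
$$\langle V,\psi\rangle=-\tfrac12\int\nabla F\cdot\nabla\psi+\int W\psi .$$

For such $V$, the operator $-L+V$ is defined by the form
$$\mathcal E(f,g)=\tfrac12\int\nabla f\cdot\nabla g+\langle V,fg\rangle .$$
By Cauchy–Schwarz this form is closed on $W^{1,2}(\mu)$ and bounded below by $-2\kappa^2$.

Every bounded measurable potential is admissible. On Euclidean space the class also contains:

* all $V\in L^p$ with $p>n$, by taking $F=-(1-L)^{-1}V$;
* all many-body Coulomb potentials, because $\frac12\Delta|x|=1/|x|$ on $\mathbb R^3$;
* the measure $\delta(x_1)=\frac12\Delta|x_1|$.

In the last two cases, replace $|x|$ by $|x|-\sqrt{1+|x|^2}$ to make $F$ bounded.

**Theorem 1 (sharp estimates).** *Assume (CD$_N$) and let $V$ be $\kappa$-admissible. There is $C=C(N)$ such that, for all $t>0$, all $y$, and every $x$ at which $F$ is differentiable,*
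$$|\nabla\log p_t^V(x,y)|\le\frac dt+C\Big(\frac1{\sqrt t}+\kappa\Big).\tag{1}$$
*More precisely,*
$$|\nabla\log p_t^V|^2-2\,\partial_t\log p_t^V\le\frac Nt+C\kappa\Lambda,\tag{2}$$
$$\Big|\partial_t\log p_t^V-\frac{d^2}{2t^2}\Big|\le\frac Ct\log\Big(2+\frac{d^2}t\Big)+C\kappa\Lambda.\tag{3}$$
*If $u=P_t^Vf$, with $f\ge0$ bounded and not a.e. zero, then at the same points*
$$|\nabla\log u|^2-2\,\partial_t\log u\le\frac Nt+C\kappa\Big(|\nabla\log u|+\frac1{\sqrt t}+\kappa\Big).\tag{4}$$

The leading terms are exact for the Euclidean heat kernel. Estimate (1) applies under the hypotheses of [LT, Corollary 3.7]. It removes the pole, $J$, $\Phi^h$, $\nabla V$, the factor $\|Z_T^h\|_\infty$, and the dependence of the constant on time. When $V=h=0$ and $\mathrm{Ric}\ge0$, letting $\kappa\to0$ recovers the exact Li–Yau inequality and Xu's bound.

The class of potentials cannot be enlarged.

**Theorem 2 (converse).** *Assume (CD$_N$). Let $V$ be any real linear functional on $\mathrm{Lip}_c(M)$. Let $u>0$ be locally Lipschitz on $(0,\infty)\times M$. Suppose that for a.e. $t$,*
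$$\int\psi\,\partial_tu+\tfrac12\int\nabla u\cdot\nabla\psi+\langle V,u\psi\rangle=0\qquad\text{for all }\psi\in\mathrm{Lip}_c(M).$$
*If $\limsup_{t\to\infty}\|\nabla\log u(t)\|_{L^\infty(K)}\le\kappa$ for every compact $K$, then $V$ differs by a constant from a $C(N)\kappa$-admissible potential.*

Thus, under (CD$_N$), the potentials whose kernels satisfy an all-time bound of the form (1) are exactly the admissible ones. This remains true if any constant is allowed in front of $d/t$.

To state the formulas, let $X$ be the $L$-diffusion from $x$, with horizontal lift $U$, so that $dX=U\circ dB+\nabla h\,dt$. Let $\Theta_{s,r}:T_{X_s}M\to T_{X_r}M$ solve
$$\tfrac D{dr}\Theta=-\tfrac12(\mathrm{Ric}-2\,\mathrm{Hess}\,h)\Theta,\qquad\Theta_{s,s}=\mathrm{id}.$$
Put $c=\frac12|\nabla F|^2-W$ and
$$I_{s,t}=\frac1{t-s}\int_s^t\Theta_{s,r}^*U_r\,dB_r,\qquad b_{s,t}=\nabla F(X_s)\cdot I_{s,t}+c(X_s),$$
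$$\mathcal I_t=I_{0,t}+\sum_{j\ge1}\int_{0<s_1<\dots<s_j<t}I_{0,s_1}b_{s_1,s_2}\cdots b_{s_j,t}\,ds_1\cdots ds_j.\tag{5}$$

Fix $y$ and $T$. Choose any smooth functions $\varphi$ and $a>0$ on $M$ that agree near $y$ with $d(\cdot,y)^2/2$ and $J^{-1/2}e^{-h-h(y)}$ respectively. Set
$$\gamma_r=(2\pi r)^{-n/2}a\,e^{-\varphi/r},\qquad\beta_t=\exp\int_0^t\frac{(L-\partial_r)\gamma_r}{\gamma_r}\Big|_{r=T-s}(X_s)\,ds.$$
Near $y$ the integrand is $\Phi^h(X_s)$, by the computation in [LT, Lemma 3.2].

Let $\tilde{\mathbb P}$ be the law of the diffusion from $x$ with generator $L+\nabla\log\gamma_{T-s}\cdot\nabla$. Let $\Omega_y$ be the event that it does not explode before $T$ and tends to $y$ at time $T$. We regard $B$ as a functional of the path, and we take integrals up to time $T$ as limits.

**Theorem 3 (first-order formulas).** *Assume (CD$_\infty$) and let $V$ be $\kappa$-admissible.*

*(a) The series (5) converges in every $L^p$, $p<\infty$. For bounded Borel $f$ and every $x$,*
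$$\nabla(e^{-F}P_t^Vf)(x)=\mathbb E\big[(e^{-F}f)(X_t)\,\mathcal I_t\big].\tag{6}$$

*(b) If $F=0$, or if (CD$_N$) holds, then for all $x$, $y$ and $T$,*
$$\nabla_x\big(e^{-F(x)}p_T^V(x,y)\big)=e^{-F(y)}\gamma_T(x)\,\tilde{\mathbb E}\big[1_{\Omega_y}\beta_T\,\mathcal I_T\big],\tag{7}$$
*and the expectation converges absolutely.*

For $F=0$ the series sums to
$$\mathcal I_t=I_{0,t}-\int_0^tI_{0,s}V(X_s)\,e^{-\int_s^tV(X_r)dr}ds.\tag{8}$$
If $y$ is a pole, one may use the expressions for $\varphi$ and $a$ globally. Then $\tilde{\mathbb P}$ is the semi-classical bridge and $\tilde{\mathbb P}(\Omega_y)=1$. So (7) contains [LT, Theorem 3.4(b)], without Hölder continuity or a bound on $\Phi^h$. (There the weight (8) is printed with a plus sign and an extra factor $e^{-\int V}$. Constant potentials show that (8) is the correct form.)

Theorem 1 has three ingredients: a curvature-free entropy inequality (§3), a cancellation in $p^V/p$ (§4), and an iteration over dyadic time scales (§6). In §§4–7, constants depend only on $N$ unless stated otherwise.

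## 2. The semigroup

Assume (CD$_\infty$). The Bismut–Elworthy–Li formula ([EL]; [LT, Theorem 2.2] with $V=0$) says that, for bounded Borel $g$,
$$\nabla P_{t-s}g(X_s)=\mathbb E[g(X_t)I_{s,t}\mid\mathcal F_s].\tag{9}$$
Since $|\Theta_{s,r}|\le e^{\kappa^2(r-s)/2}$, the operator $\nabla P_r$ has norm $O(r^{-1/2})$ on $L^\infty$ for bounded $r$. The same holds on $L^2$ by the spectral theorem.

We conjugate by $e^F$, as is standard for Coulomb potentials (see [GR]). Put $\mathcal Bv=\nabla F\cdot\nabla v+cv$. Expanding the form gives
$$\mathcal E(e^Fv,e^{-F}\psi)=\tfrac12\int\nabla v\cdot\nabla\psi-\int\psi\,\mathcal Bv .$$
So $Q_t=e^{-F}P_t^Ve^F$ satisfies $Q_t=P_t+\int_0^tP_r\mathcal BQ_{t-r}\,dr$ on $L^2$. Iterating,
$$Q_t=\sum_{j\ge0}\int_{r_0+\dots+r_j=t}P_{r_0}\mathcal BP_{r_1}\cdots\mathcal BP_{r_j}\,dr_1\cdots dr_j.\tag{10}$$
The integral of $\prod_{i=0}^jr_i^{-1/2}$ over this simplex equals
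$$\pi^{(j+1)/2}\,t^{(j-1)/2}\big/\Gamma\big(\tfrac{j+1}2\big).\tag{11}$$
Hence (10) and its gradient converge in operator norm, both on $L^2$ and on bounded Borel functions. In particular $Q_tg\in C^1$ for bounded $g$.

Let $g\in C_c^\infty$ and $v(t)=Q_tg$. Apply Itô's formula to each free heat flow in the Duhamel formula and use the stochastic Fubini theorem. This gives
$$d\big(v(T-t,X_t)\big)=\nabla v\cdot U\,dB-\mathcal Bv\,dt .$$
The process $Z_t=\exp\big(\int_0^t\nabla F\cdot U\,dB-\int_0^tW(X_s)ds\big)$ has all moments and satisfies $dZ=Z(\nabla F\cdot U\,dB+c\,dt)$. Thus $Z_tv(T-t,X_t)$ is a martingale, and
$$P_t^Vf(x)=\mathbb E\big[e^{F(x)-F(X_t)}Z_tf(X_t)\big].$$
Replacing $V$ by $-V$ inverts the weight. So $P_t^V$ preserves positivity, and
$$(P_tf)^2\le P_t^Vf\cdot P_t^{-V}f\qquad(f\ge0).\tag{12}$$

## 3. An entropy inequality along the bridge

The next lemma is motivated by the conserved energy of Schrödinger bridges; compare Conforti and Tamanini [CT]. It uses no curvature bound.

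**Lemma 4.** *Let $V$ be admissible with $\mathcal E\ge0$. Suppose its semigroup has a positive, continuous, symmetric kernel $\pi_t$ satisfying $\pi_{s+t}=\pi_s*\pi_t$. Fix $x,y,t$ and $0<\varepsilon<t/2$. For $0<r<t$ put*
$$f=\pi_r(x,\cdot),\quad g=\pi_{t-r}(\cdot,y),\quad\rho_r=\frac{fg}{\pi_t(x,y)},\quad\ell=\log\frac gf .$$
*Let $E=\partial_t\log\pi_t(x,y)$ and*
$$\mathcal L=\log\frac{\sqrt{\pi_{2\varepsilon}(x,x)\pi_{2\varepsilon}(y,y)}}{\pi_t(x,y)},\qquad S=\frac1{t-2\varepsilon}\int_\varepsilon^{t-\varepsilon}\!\!\int\tfrac14|\nabla\ell|^2\rho_r\,dr.$$
*Then*
$$2E\le S\le E+\frac{\mathcal L}{t-2\varepsilon},\qquad\text{and hence}\quad|E|\le\frac{\mathcal L}{t-2\varepsilon}.\tag{13}$$
*Moreover, for bounded Lipschitz $\psi$,*
$$\frac d{dr}\int\psi\rho_r=\tfrac12\int\rho_r\nabla\ell\cdot\nabla\psi.\tag{14}$$

*Proof.* Write $m=\pi_t(x,y)$, and let a dot denote $\partial_r$. Both $f$ and $g$ are smooth curves in the domain of the generator, and
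$$\int\dot fg=-\int f\dot g=-\mathcal E(f,g)=Em .$$
If $\chi$ is bounded and $f\chi,g\chi\in W^{1,2}$, the potential terms cancel in
$$\int\chi(\dot fg+f\dot g)=\mathcal E(g,f\chi)-\mathcal E(f,g\chi)=\tfrac12\int fg\,\nabla\ell\cdot\nabla\chi .$$
This proves (14).

Take smooth odd functions $\phi$ with $\phi'$ compactly supported and $0\le\phi'\uparrow1$. The choice $\chi=\phi(\ell)$ is allowed, because $f\phi(\ell)$ and $g\phi(\ell)$ are Lipschitz functions of $(f,g)$. Also $fg\phi(\ell)$ has bounded second derivatives in $(f,g)$. Therefore
$$\frac d{dr}\int fg\,\phi(\ell)=\tfrac12\int fg\,\phi'(\ell)|\nabla\ell|^2+\int\phi'(\ell)(f\dot g-\dot fg).$$
Integrate in $r$ and let $\phi'\uparrow1$. Monotone and dominated convergence, with $fg|\ell|\le f^2+g^2$, give
$$2(t-2\varepsilon)(S-E)=\Big[\int\rho_r\ell\Big]_{r=\varepsilon}^{r=t-\varepsilon}.$$
At $r=t-\varepsilon$, Jensen's inequality gives
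$$\int\rho_r\ell\le\log\int \frac{g^2}m=\log\frac{\pi_{2\varepsilon}(y,y)}m .$$
The other endpoint is symmetric. This proves the upper bound on $S$.

For a.e. $r$ we now know that $|\nabla\sqrt{fg}|^2=\frac14fg|\nabla\ell|^2+\nabla f\cdot\nabla g$ is integrable. Hence
$$0\le\mathcal E(\sqrt{fg},\sqrt{fg})=\tfrac18\int fg|\nabla\ell|^2-Em,$$
so $S\ge2E$. Together with $S\ge0$ this gives $|E|\le S-E$. ∎

## 4. Comparison with the free kernel

In §§4–7 we assume (CD$_N$).

### 4.1 The free kernel

We quote two results. The first is the Li–Yau inequality [LY, Li]: for $\alpha>1$,
$$|\nabla\log p_t|^2-2\alpha\,\partial_t\log p_t\le\alpha^2N\Big(\frac1t+\frac{\kappa^2}{\alpha-1}\Big).\tag{15}$$
Integrating it along a geodesic gives, for $\alpha\le2$ and $s<t$,
$$p_s(z,y)\le p_t(x,y)\Big(\frac ts\Big)^N\exp\Big(\frac{\alpha\,d(x,z)^2}{2(t-s)}+\frac{N\kappa^2t}{\alpha-1}\Big).\tag{16}$$

The second is the two-sided Gaussian bound ([JLZ, Theorem 1.2], rescaled):
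$$C^{-1}e^{-C\kappa^2s-2d^2/(3s)}\le\mu(B(y,\sqrt s))\,p_s(x,y)\le Ce^{C\kappa^2s-2d^2/(5s)}.$$
With Bishop–Gromov doubling it gives, for $\kappa^2s\le4$,
$$p_s\le Ce^{-d^2/(15s)}p_{2s}.\tag{17}$$
In particular, any factor $e^{O(d/\sqrt s)}$ can be absorbed by doubling the time.

Lemma 4 with $\varepsilon=t/4$ and (16) with $\alpha=2$ give $|\partial_t\log p_t|\le C\Lambda^2$. Then (15) gives $|\nabla\log p_t|\le C\Lambda$. Since $\Lambda_t$ decreases in $t$, we obtain
$$p_{t+r}\le e^{C\Lambda_t^2r}p_t\qquad(r\ge0),\tag{18}$$
$$p_s+\sqrt s\,|\nabla p_s|+s|\partial_sp_s|\le Cp_{2s}\qquad(\kappa^2s\le1).\tag{19}$$
Bound (19) also holds on any bounded time interval, with a constant depending on the interval.

By (19) and (11), $Q_t$ has the kernel $q_t=\sum_jq_t^{(j)}$, where
$$q_t^{(j)}=\int_{r_0+\dots+r_j=t}p_{r_0}*\mathcal Bp_{r_1}*\dots*\mathcal Bp_{r_j}.$$
By dominated convergence $q_t$ is continuous, and is $C^1$ in its first variable. The same bounds give
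$$|\nabla(q_s-p_s)|\le C\kappa\,p_{2s}\qquad(\kappa^2s\le1).\tag{20}$$
Thus $p_t^V=e^{F(x)-F(y)}q_t$ is continuous, nonnegative and symmetric, and satisfies the semigroup identity pointwise.

### 4.2 The comparison

**Proposition 5.** *For all $t,x,y$, with $\delta=\kappa\Lambda t$,*
$$|\log(p_t^V/p_t)|\le C\delta,\tag{21}$$
$$|p_t^V/p_t-1|\le C(\kappa\sqrt t+\delta^2)e^{C\delta}.\tag{22}$$

The point of (22) is that its prefactor has no term linear in $\kappa d$.

*Proof.* Fix $t,x,y$, and hence the number $\Lambda\ge\kappa$. For $r\le\Lambda^{-2}$ use (19). For larger $r$, apply (19) to the first factor of $p_r=p_{\Lambda^{-2}}*p_{r-\Lambda^{-2}}$. In both cases, at all pairs of points,
$$|\mathcal Bp_r|\le C\kappa(\Lambda+r^{-1/2})\,p_{r+\min(r,\Lambda^{-2})}.$$
The total time shift in $q_t^{(j)}$ is at most $j\Lambda^{-2}$. By (18) it costs a factor $C^j$. So for every $\omega>0$,
$$\frac{|q_t^{(j)}(x,y)|}{p_t(x,y)}\le\int_{r_1+\dots+r_j<t}\prod_{i=1}^jC\kappa(\Lambda+r_i^{-1/2})\,dr_i\le e^{\omega t}\Big(\frac{C\kappa\Lambda}\omega+\frac{C\kappa}{\sqrt\omega}\Big)^j.$$

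The choice $\omega=1/t$ gives the bound $e(C\delta)^j$. Taking $\omega$ to be a large multiple of $\kappa\Lambda$ gives the bound $e^{C\delta}2^{-j}$. Use the first for $\delta$ below a small constant and the second otherwise. Since $|F(x)-F(y)|\le\delta$, we get $p_t^{\pm V}\le e^{C\delta}p_t$. By (12) and continuity, $p_t^2\le p_t^Vp_t^{-V}$. This proves (21).

It also proves (22) unless $\delta$ is below a small constant. In that remaining case,
$$p_t^V/p_t=1+F(x)-F(y)+q_t^{(1)}/p_t+O(\delta^2).$$
Use the notation of Lemma 4 for the free kernel. By definition and by (14),
$$q_t^{(1)}=\int_0^t\!\!\int(f\,\nabla F\cdot\nabla g+cfg)\,dr,$$
$$(F(y)-F(x))\,p_t=\tfrac12\int_0^t\!\!\int\nabla F\cdot(f\nabla g-g\nabla f)\,dr.$$
Subtracting,
$$F(x)-F(y)+\frac{q_t^{(1)}}{p_t}=\int_0^t\!\!\int\big(\tfrac12\nabla F\cdot\nabla\rho_r+c\rho_r\big)\,dr.\tag{23}$$

Apply (15) to $f$ and to $g$ with $\alpha=1+\kappa/\Lambda$. Since $2\int\nabla f\cdot\nabla g=-4Ep_t$ and $E\le C\Lambda^2$,
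$$\int\frac{|\nabla\rho_r|^2}{\rho_r}\le4(\alpha-1)E+C\Big(\frac1r+\frac1{t-r}+\kappa\Lambda\Big)\le C\Big(\frac1r+\frac1{t-r}+\kappa\Lambda\Big).$$
By Cauchy–Schwarz, the absolute value of (23) is at most
$$C\big(\kappa\sqrt t+\kappa t\sqrt{\kappa\Lambda}+\kappa^2t\big).$$
This is at most $C\kappa\sqrt t$, because $\kappa\sqrt t\le\delta\le1$. ∎

If $\kappa^2s\le1$, then $\kappa\Lambda_ss\le\kappa\sqrt s\,(2+d/\sqrt s)$. So (21) and (17) give
$$(1+d^2/s)\,p_s^V\le Cp_{2s},\qquad|p_s^V-p_s|\le C\kappa\sqrt s\,p_{2s},\qquad p_{4s}\le Cp_{8s}^V.\tag{24}$$

## 5. The time derivative: proof of (3)

Apply Lemma 4 to $\pi_t=e^{-2\kappa^2t}p_t^V$, with $\varepsilon=\Lambda^{-2}/4<t/4$. Then $E=\partial_t\log p_t^V-2\kappa^2$. By (21), and by (16) with $\alpha=1+\kappa/\Lambda$,
$$\mathcal L\le\frac{d^2}{2(t-2\varepsilon)}+N\log(2t\Lambda^2)+C\kappa\Lambda t.$$
Put $\mathcal R=t^{-1}\log(2+d^2/t)+\kappa\Lambda$. We have $d^2\varepsilon/t^3\le1/t$ and $\sqrt t\,\Lambda\le(1+d/\sqrt t)e^{\kappa\sqrt t}$. Therefore
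$$|E|\le\frac{\mathcal L}{t-2\varepsilon}\le\frac{d^2}{2t^2}+C\mathcal R.\tag{25}$$
This gives the upper bound in (3). It also gives
$$|\partial_t\log p_t^V|\le C\Lambda^2,\qquad p_{t+r}^V\le e^{C\Lambda_t^2r}p_t^V\quad(r\ge0).\tag{26}$$

For the lower bound, (24) and (17) give $d(x,z)p_\varepsilon^V(x,z)\le C\sqrt\varepsilon\,p_{8\varepsilon}^V(x,z)$. Hence, by (26),
$$\int d(x,\cdot)\rho_\varepsilon\le C\sqrt\varepsilon\,\frac{p_{t+7\varepsilon}^V(x,y)}{p_t^V(x,y)}\le\frac C\Lambda .$$
Likewise $\int d(y,\cdot)\rho_{t-\varepsilon}\le C/\Lambda$.

Apply (14) to $\psi=\min(d(x,\cdot),d)$ and use Cauchy–Schwarz. This gives $t\sqrt S\ge(d-C/\Lambda)_+$, so $S\ge d^2/t^2-C/t$. By (13) and (25),
$$E\ge S-\frac{\mathcal L}{t-2\varepsilon}\ge\frac{d^2}{2t^2}-C\mathcal R.\qquad∎$$

## 6. The Li–Yau inequality and the gradient estimate

**Lemma 6.** *If $\kappa^2s\le1$ and $F$ is differentiable at the first variable, then*
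$$|\nabla(p_s^V-p_s)|+\sqrt s\,|\partial_s(p_s^V-p_s)|\le C\kappa\,p_{4s}.$$

*Proof.* We have
$$\nabla(p_s^V-p_s)=e^{F(x)-F(y)}\nabla(q_s-p_s)+(e^{F(x)-F(y)}-1)\nabla p_s+p_s^V\nabla F.$$
The gradient bound follows from (20), (19), (24) and (17).

For the time derivative put $\sigma=s/2$, and let a dot denote the time derivative of a kernel. Then
$$\dot p_s^V-\dot p_s=(p_\sigma^V-p_\sigma)*\dot p_\sigma^V+\dot p_\sigma*(p_\sigma^V-p_\sigma)+\big(p_\sigma*\dot p_\sigma^V-\dot p_\sigma*p_\sigma^V\big).$$
By (19), (24) and (26), the first two terms are $O(\kappa\sigma^{-1/2}p_{4\sigma})$.

The last term equals $-\langle V,fg\rangle$, with $f=p_\sigma(x,\cdot)$ and $g=p_\sigma^V(\cdot,y)$. By the gradient bound just proved, its absolute value is at most
$$\frac\kappa2\int(|\nabla f|g+f|\nabla g|)+\kappa^2\int fg\le C\kappa\sigma^{-1/2}p_{8\sigma}(x,y).\qquad∎$$

### Proof of (2)

Fix $t,x,y$. Put $\Lambda=\Lambda_t(x,y)$ and $\xi=\nabla\log p_t^V(x,y)$. Call a time *dyadic* if it equals $2^{-j}t$ for some integer $j\ge0$. Let $s_0$ be the dyadic time in $(\Lambda^{-2}/2,\Lambda^{-2}]$.

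By Lemma 6, (19) and (24), $|\nabla p_{s_0}^V|\le C\Lambda p_{8s_0}^V$. Composing with $p^V_{t-s_0}$ and using (26) gives $|\xi|\le C\Lambda$.

Define
$$K_s(z)=\big(\xi\cdot\nabla_x-\partial_s-\tfrac12|\xi|^2\big)p_s(x,z).$$
Combine (15) with $\xi\cdot v\le\frac\alpha2|\xi|^2+\frac1{2\alpha}|v|^2$, taking $\alpha=1+\kappa/\Lambda$. For $s\ge s_0$ this gives
$$K_s\le a_sp_s(x,\cdot),\qquad\text{so}\quad|K_s|\le2a_sp_s(x,\cdot)-K_s,\tag{27}$$
where $a_s=\frac N{2s}+C\kappa\Lambda$.

Let $u_r=p_r^V(\cdot,y)/p_t^V(x,y)$, with $u_0=\delta_y/p_t^V(x,y)$. For $0<s\le t$ put
$$m(s)=\int p_s(x,\cdot)\,u_{t-s},\qquad Y(s)=\int K_s\,u_{t-s}.$$
If $p_s$ were replaced by $p_s^V$ in these definitions, they would equal $1$ and
$$Y_*=\tfrac12|\xi|^2-\partial_t\log p_t^V(x,y)$$
respectively. We must show that $Y_*\le N/(2t)+C\kappa\Lambda$.

**Step 1: the smallest scale.** By Lemma 6 and (24), that replacement changes $K_{s_0}$ by at most $C\kappa\Lambda\,p^V_{8s_0}(x,\cdot)$. It changes $p_{s_0}(x,\cdot)$ by at most $C(\kappa/\Lambda)\,p^V_{8s_0}(x,\cdot)$. So (26) gives
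$$|Y_*-Y(s_0)|\le C\kappa\Lambda,\qquad|m(s_0)-1|\le C\kappa\Lambda s_0.\tag{28}$$

**Step 2: doubling the scale.** Suppose $s_0\le s\le t/2$ and $\kappa\Lambda s\le1$. The semigroup property gives
$$Y(s)-Y(2s)=\iint K_s(z)\,(p_s^V-p_s)(z,z')\,u_{t-2s}(z').$$
The same identity holds for $m$, with $p_s(x,z)$ in place of $K_s(z)$. Split the domain at $d(z,z')=R\Lambda s$, where $R=R(N)$ is chosen below.

Where $d(z,z')>R\Lambda s$, (24) and (17) give
$$|p_s^V-p_s|\le C\kappa\sqrt s\,e^{-R^2\Lambda^2s/30}p_{8s}^V.$$
Also $|K_s|+\Lambda^2p_s(x,\cdot)\le C\Lambda^2p_{8s}^V(x,\cdot)$ everywhere, by (19) and (24). The contribution of this region to $|Y(s)-Y(2s)|$ is therefore at most
$$C\kappa\sqrt s\,\Lambda^2e^{-R^2\Lambda^2s/30}\,\frac{p_{t+14s}^V(x,y)}{p_t^V(x,y)}.$$
By (26) we can fix $R$ so that this is at most $C\kappa\sqrt s\,\Lambda^2e^{-\Lambda^2s}\le C\kappa/\sqrt s$. The corresponding contribution for $m$ is at most $C\kappa\sqrt s$.

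Where $d(z,z')\le R\Lambda s$, we have $\Lambda_s(z,z')\le(R+3)\Lambda$. So (22) gives $|p_s^V-p_s|\le\eta_sp_s$, where
$$\eta_s=C_1\big(\kappa\sqrt s+(\kappa\Lambda s)^2\big)\le C_2\kappa\Lambda s .$$
Using the bound on $|K_s|$ in (27), we obtain
$$Y(s)\le(1-\eta_s)Y(2s)+2\eta_sa_sm(2s)+C\kappa/\sqrt s,\tag{29}$$
$$(1-\eta_s)\,m(2s)\le m(s)+C\kappa\sqrt s.\tag{30}$$

**Step 3: summation.** Put $\delta_0=\min(1,1/(2C_2))$. Let $\tau$ be the largest dyadic time in $[s_0,t]$ with $\kappa\Lambda\tau\le\delta_0$. If there is none, let $\tau=s_0$. In either case
$$\kappa\Lambda\tau\le1,\qquad 1/\tau\le1/t+C\kappa\Lambda .$$

For dyadic $s\in[s_0,\tau)$ we have $\eta_s\le\frac12$, $a_s\le C/s$ and $\kappa\sqrt s\le2\kappa\Lambda s$. Iterating (30) from (28) and summing a geometric series gives
$$m(s)\le1+C\kappa\Lambda s\qquad\text{for dyadic }s\in[s_0,\tau].$$
Then (29) gives $Y(s)_+\le Y(2s)_++C\eta_s/s$. Over dyadic $s\in[s_0,\tau)$,
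$$\sum_s\frac{\eta_s}s\le C\big(\kappa s_0^{-1/2}+\kappa^2\Lambda^2\tau\big)\le C\kappa\Lambda.$$
Finally, by (27),
$$Y(\tau)\le a_\tau m(\tau)\le\frac N{2\tau}+C\kappa\Lambda\le\frac N{2t}+C\kappa\Lambda.$$
Together with (28), these bounds give $Y_*\le N/(2t)+C\kappa\Lambda$. ∎

### Proof of (1) and (4)

Put $\nu=t^{-1/2}+\kappa$, so that $\Lambda=d/t+\nu$. The right sides of (2) and (3) are at most $C\Lambda\nu$. Hence
$$|\xi|^2\le d^2/t^2+C\Lambda\nu\le(d/t+C\nu)^2,$$
which is (1).

The lower bound in (3) and Young's inequality give $\Lambda^2\le8\,\partial_t\log p_t^V+C\nu^2$. So whenever the left side of (2) is positive, $\Lambda\le C(|\xi|+\nu)$. This proves (4) for the kernel. Completing the square, for some $C_3=C_3(N)$,
$$\big(|\nabla\log p_t^V|-C_3\kappa\big)_+^2\le2\,\partial_t\log p_t^V+N/t+C\kappa\nu .$$

The left side is a convex function of the gradient. The logarithmic derivatives of $u$ are the averages of those of the kernel under the probability measure $p_t^V(x,y)f(y)\,d\mu(y)/u(t,x)$. By Jensen's inequality the same bound holds for $u$; this reduction follows [YZ]. Since $r^2\le(r-C_3\kappa)_+^2+2C_3\kappa r$ for $r\ge0$, we obtain (4). This completes the proof of Theorem 1. ∎

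## 7. Proof of Theorem 2

Put $w=\log u$. Testing the equation with $\psi/u$ gives, for a.e. $t$,
$$V=Lw+\tfrac12|\nabla w|^2-\partial_tw .$$
Fix $o\in M$ and average over $t\in[T,2T]$. This gives $V=LF_T+W_T-G_T$, where
$$F_T=\frac1T\int_T^{2T}\big(w(t)-w(t,o)\big)dt,\qquad W_T=\frac1{2T}\int_T^{2T}|\nabla w|^2dt,\qquad G_T=\frac{w(2T)-w(T)}T.$$

On each ball $|\nabla G_T|=O(1/T)$, so $G_T-G_T(o)\to0$ locally uniformly. Along a sequence $T\to\infty$, we may also assume that:

* $F_T\to F$ locally uniformly and $\nabla F_T\to\nabla F$ locally weak-$*$, with $F$ $\kappa$-Lipschitz;
* $W_T\to W$ locally weak-$*$, with $0\le W\le\kappa^2/2$.

Testing against one function of nonzero integral shows that $G_T(o)$ converges. Thus $V=LF+W+\text{const}$.

It remains to make $F$ bounded. Let $s=\kappa^{-2}$ and $G=P_sF$. By (17), $\int d(x,z)p_{2s}(x,z)\,d\mu(z)\le C\sqrt s$. Integrate $F(z)-F(x)$ against $p_s$, $\nabla p_s$ and $\partial_sp_s$, using (19) and $P_s1=1$. This gives
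$$|G-F|\le C,\qquad|\nabla G|\le C\kappa,\qquad|LG|\le C\kappa^2.$$
So $LF+W=L(F-G)+(W+LG)$ is $C\kappa$-admissible. ∎

## 8. Proof of Theorem 3

In this section constants may depend on all the fixed data.

**Part (a).** We iterate Bismut weights, as in the probabilistic parametrix method [BK]. Write $s_0=0$ and $s_{j+1}=t$. By the Burkholder–Davis–Gundy inequality and successive conditioning, the $j$th integrand in (5) has $L^p$ norm at most
$$C^{j+1}\prod_{i=0}^j(s_{i+1}-s_i)^{-1/2}.$$
So the series converges, by (11).

By (9), $\mathbb E[b_{s,s'}g(X_{s'})\mid\mathcal F_s]=\mathcal BP_{s'-s}g(X_s)$. Conditioning from the right identifies $\mathbb E[g(X_t)\mathcal I_t]$, term by term, with the gradient of (10) applied to $g$. Taking $g=e^{-F}f$ gives (6).

**Part (b).** Let $\mathbb P^{x,y}_T$ be the law of $X$ conditioned on $X_T=y$. On $\mathcal F_t$, $t<T$, its density is $p_{T-t}(X_t,y)/p_T(x,y)$. Under it, $B$ is a Brownian motion with drift $U_r^{-1}\nabla\log p_{T-r}(X_r,y)$. We first prove that $\mathcal I_T$ is integrable under this law and that
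$$\nabla q_T(x,y)=p_T(x,y)\,\mathbb E_T^{x,y}[\mathcal I_T].\tag{31}$$

*Case 1: (CD$_N$) holds.* For $r<s\le T$, (19) gives
$$p_s(z,z')\,\mathbb E_s^{z,z'}|\nabla\log p_{s-r}(X_r,z')|=(p_r*|\nabla p_{s-r}|)(z,z')\le C(s-r)^{-1/2}p_{2s}(z,z').$$
So under this bridge $I_{0,r}\to I_{0,s}$ a.s. and in $L^1$ as $r\uparrow s$, and
$$p_s\,\mathbb E_s^{z,z'}|I_{0,s}|\le Cs^{-1/2}p_{2s}.$$
Apply (9) to the bounded function $p_{s-r}(\cdot,z')$ and let $r\uparrow s$. This gives $p_s\,\mathbb E_s^{z,z'}[I_{0,s}]=\nabla p_s(z,z')$.

Given $X_{s_1},\dots,X_{s_j}$, the segments of the path are independent bridges. Hence the $j$th term of (5) has bridge expectation $\nabla q_T^{(j)}/p_T$. The $L^1$ norms of these terms are summable by (11). This proves (31).

*Case 2: $F=0$.* Here $q_s=p_s^V=p_s\,\mathbb E_s^{x,y}[e^{-\int_0^sV(X_r)dr}]$, so $p_s^V/p_s\to1$ uniformly as $s\to0$. The function $z\mapsto p_s(z,y)$ is bounded. Indeed, apply the local parabolic mean value inequality at $y$ to the solution $p_\cdot(z,\cdot)$, whose mass is one.

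Part (a) with $f=p_{T-t}^V(\cdot,y)$ therefore gives
$$\nabla p_T^V(x,y)=p_T(x,y)\,\mathbb E_T^{x,y}\Big[\frac{p_{T-t}^V}{p_{T-t}}(X_t,y)\,\mathcal I_t\Big].$$
It suffices to show that $\mathcal I_t\to\mathcal I_T$ in $L^1(\mathbb P^{x,y}_T)$.

Apply Lemma 4 to $p$. The short-time on-diagonal asymptotics give $\mathcal L=O(\log(1/\varepsilon))$, and hence $S=O(\log(1/\varepsilon))$. Also
$$\int\rho_r|\nabla\log g|^2\le\int\rho_r|\nabla\ell|^2-4E .$$
So Cauchy–Schwarz gives
$$\mathbb E_T^{x,y}\int_{T-2\varepsilon}^{T-\varepsilon}|\nabla\log p_{T-r}(X_r,y)|\,dr=O\big(\sqrt{\varepsilon\log(1/\varepsilon)}\big).$$
This is summable over $\varepsilon=2^{-j}T$, $j\ge2$; compare the semimartingale property in [G]. On $\mathcal F_{T/2}$ the bridge density is bounded. Hence $\mathbb E_T^{x,y}|I_{0,s}|\le Cs^{-1/2}$ for all $s<T$, and $I_{0,t}$ converges a.s. and in $L^1$. By (8), so does $\mathcal I_t$. This proves (31).

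*Passage to the explicit bridge.* We show, in the spirit of [DH], that
$$p_T(x,y)\,d\mathbb P_T^{x,y}=\gamma_T(x)\,1_{\Omega_y}\beta_T\,d\tilde{\mathbb P}.\tag{32}$$
By Itô's formula, $\gamma_{T-t}(X_t)/(\gamma_T(x)\beta_t)$ is the stochastic exponential of $\int_0^t\nabla\log\gamma_{T-s}\cdot U\,dB$. Apply Girsanov's theorem, localised at exits from compact sets. On $\mathcal F_t$, for paths that have not exploded by time $t$, it gives
$$p_T(x,y)\,d\mathbb P_T^{x,y}=\gamma_T(x)\,\beta_t\,\frac{p_{T-t}(X_t,y)}{\gamma_{T-t}(X_t)}\,d\tilde{\mathbb P}.$$

Choose a small closed ball $O$ about $y$. By the short-time expansion of the heat kernel [Mo, NS], $p_r(\cdot,y)/\gamma_r\to1$ uniformly on $O$ as $r\to0$. Also $\Phi^h$ is bounded on $O$.

Fix $t_0,t_1<T$ and a bounded $\mathcal F_{t_1}$-measurable test function. Integrate it over the event that $X$ stays in $O$ during $[t_0,t]$, and let $t\uparrow T$. On that event $\beta_t\le C\beta_{t_0}1_O(X_{t_0})$, which is $\tilde{\mathbb P}$-integrable by the same Girsanov identity.

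By dominated convergence, the measures $p_T(x,y)\,d\mathbb P_T^{x,y}$ and $\gamma_T(x)\beta_T\,d\tilde{\mathbb P}$ agree on paths that stay in $O$ during $[t_0,T)$. As $t_0\uparrow T$, these events increase to a set containing $\Omega_y$. Since $\mathbb P_T^{x,y}(\Omega_y)=1$, this proves (32). Equations (31) and (32) give (7). ∎
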